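\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm d}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Return probabilities of random walk on dynamical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

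\begin{document}
\maketitle

\begin{abstract}
Random walk on dynamical percolation is a basic model of motion in a network whose links keep failing and recovering. Hermon and Sousi asked whether, on every infinite vertex-transitive graph, its return probability agrees with that of simple random walk up to constant factors and a linear change of time. We show that it does. On unimodular graphs the return probability at time $t$ lies between those of simple random walk at times $pt$ and $p\mu t/(\mu+4)$, where $p$ is the density of open edges and $\mu$ is the refresh rate. We then prove a quenched counterpart. On every infinite vertex-transitive graph, and from every initial configuration, the logarithm of the return probability given the environment almost surely has the same order as that of simple random walk. No assumption is made on the growth of the graph or on the regularity of its heat kernel. The proofs combine a von Neumann dimension count with an entropy estimate along random walk bridges.
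\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be an infinite, connected, simple, vertex-transitive graph of degree $d<\infty$, with a root $o$. Fix $p\in(0,1]$ and $\mu>0$. In dynamical percolation \cite{HPS}, each edge is refreshed at rate $\mu$, independently of the others. At a refresh it becomes open with probability $p$ and closed otherwise. We write $\eta_t\in\{0,1\}^E$ for the configuration at time $t$, with $1$ meaning open. A walker $X_t$ carries a clock of rate $1$. When this clock rings, the walker picks a uniform neighbor, and moves there if the connecting edge is open. The model was introduced by Peres, Stauffer, and Steif \cite{PSS}. Its mixing, hitting, and displacement have since been studied on tori and on general graphs \cite{PSoS,HS,GJPSWY}.

Our subject is the probability that the walker is back at its starting point. There are two versions. The \emph{quenched} kernel $q_{s,t}(x,y)$ is the probability of going from $x$ at time $s$ to $y$ at time $t$, conditional on the whole process $\eta$. We put $q_t:=q_{0,t}$. The \emph{annealed} kernel is $Q_t(x,y):=\E q_t(x,y)$, where $\eta_0$ has the stationary product law $\pi_p$. Both are to be compared with the kernel $P_t(x,y)$ of rate-$1$ simple random walk on $G$.

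For simple random walk, the decay of $P_t(o,o)$ is a geometric invariant. It is $t^{-D/2}$ on groups of polynomial growth of degree $D$, it is $\exp(-\Theta(t^{D/(D+2)}))$ on the lamplighter group $\Z_2\wr\Z^D$, and it is exponential exactly when $G$ is non-amenable; see \cite{Woess,PSCwreath}. Far less regular behavior also occurs \cite{BZ}. Pittet and Saloff-Coste \cite{PSC} proved that on a group this decay does not depend on the finite symmetric generating set, up to constants and a linear change of time. A degenerate random environment, however, can change it: static conductances near zero create traps and anomalous decay \cite{BBHK}. In dynamical percolation the walker may be isolated for arbitrarily long periods, and its position alone is not a Markov chain.

This leads to the following questions, the first of which was posed by Hermon and Sousi \cite[Section~1.1]{HS}.
\begin{enumerate}
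\item Is there always a constant $C=C(G,p,\mu)$ such that
\begin{equation}\label{eq:HS}
 C^{-1}P_{Ct}(o,o)\le Q_t(o,o)\le CP_{t/C}(o,o),\qquad \forall\, t\ge0\,?
\end{equation}
\item If so, how does the change of time depend on $p$ and $\mu$?
\item Does a typical realization of the environment show the same decay?
\end{enumerate}
We answer the first two questions, and we answer the third on the logarithmic scale.

\subsection{Annealed return probabilities}

Recall that $G$ is \emph{unimodular} if its automorphism group is. This is the case for all Cayley graphs and all amenable transitive graphs. Let $S$ be the one-step transition operator of simple random walk, let $\Delta:=I-S$, and let $\lambda_0\in[0,1]$ be the bottom of the spectrum of $\Delta$ on $\ell^2(V)$. Put
\[
 \kappa:=\frac{p\mu}{\mu+4}.
\]

\begin{theorem}\label{thm:annealed}
If $G$ is unimodular, then
\begin{equation}\label{eq:unimodular}
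 P_{pt}(o,o)\le Q_t(o,o)\le P_{\kappa t}(o,o),\qquad\forall\, t\ge0.
\end{equation}
If $G$ is not unimodular, then $\lambda_0>0$ and
\begin{equation}\label{eq:nonunimodular}
 P_{pt/\lambda_0}(o,o)\le Q_t(o,o)\le P_{\kappa\lambda_0t}(o,o),\qquad\forall\, t\ge0.
\end{equation}
In particular, \eqref{eq:HS} holds on every infinite vertex-transitive graph, for all $p$ and $\mu$.
\end{theorem}

The bounds in \eqref{eq:unimodular} carry no prefactor and do not involve the degree. They merge as $\mu\to\infty$.

The order $\kappa\asymp p(\mu\wedge1)$ cannot be improved in general. Indeed, take $G$ non-amenable and $p<1$. By keeping all edges at $o$ closed, we get $Q_t(o,o)\ge(1-p)^de^{-dp\mu t}$. We will also see that $Q_t(o,o)\ge e^{-pt}$. Since $P_s(o,o)\le e^{-\lambda_0s}$, any bound of the form $Q_t(o,o)\le CP_{ct}(o,o)$ forces $c\le p(d\mu\wedge1)/\lambda_0$.

\subsection{Quenched return probabilities}

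When the return probability decays fast, its mean may be carried by very rare environments. Theorem~\ref{thm:annealed} therefore gives no lower bound for a typical one. Our second result provides such a bound. Define
\[
 \varphi(t):=-\log P_t(o,o).
\]

\begin{theorem}\label{thm:quenched}
There are constants $c,C>0$, depending only on $d,p,\mu$, such that the following holds for every initial configuration $\eta_0$. Almost surely,
\begin{equation}\label{eq:as}
 P_t(o,o)^{C}\le q_t(o,o)\le \sup_{x\in V}q_t(o,x)\le P_t(o,o)^{c}
 \qquad\text{for all large }t.
\end{equation}
Moreover, for all $t\ge0$ and $L\ge\varphi(t)\vee1$,
\begin{equation}\label{eq:tail}
 \P\big[q_t(o,o)<e^{-CL}\big]\le 3e^{-L}.
\end{equation}
\end{theorem}

For example, on $\Z_2\wr\Z^D$ we get $-\log q_t(o,o)\asymp t^{D/(D+2)}$ almost surely, for every $p$ and $\mu$. More generally, suppose that $\varphi(at)\ge2\varphi(t)$ for some $a$ and all large $t$. This covers stretched-exponential and exponential decay. Then \eqref{eq:as} gives the almost sure version of \eqref{eq:HS}, for all large $t$.

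\subsection{Main ideas of the proofs}\label{ssec:ideas}

\paragraph{Counting slow modes.}
The pair $(X_t,\eta_t)$ is a reversible Markov process, and $Q_t(o,o)$ is a matrix entry of its semigroup. A comparison of Dirichlet forms does not pass to such entries, since the exponential is not operator monotone. It does pass to traces, but the relevant trace is infinite here because of the environment. We get around this by using the spectral gap of the environment. We show that averaging a slow mode of the joint process over $\eta$ gives a slow mode of simple random walk. The slow modes can thus be counted inside $\ell^2(V)$, where the trace is finite.

\paragraph{Entropy along a closed curve of measures.}
The quenched kernel is not symmetric, so the usual Cauchy--Schwarz lower bound for the diagonal is unavailable. Instead, we integrate $-\log q_s(o,\cdot)$ against a probability measure $\rho_s$ that moves with time. It starts near $o$, spreads out like a simple random walk bridge, and comes back. The total cost of moving it is of order $\varphi(t)$.

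\paragraph{A penalty for closed edges.}
The curve $\rho_s$ is deterministic, so it also sends mass across closed edges, where the dynamics does not control the gradient of $\log q_s$. We add to the functional a penalty for the gradients on closed edges. The penalty on an edge is released when that edge opens, and this pays for the flux. The result is an exponential supermartingale, provided that its jumps are small. To make them small, we average the bridge over many starting points.

\subsection{Scope of the method and remaining questions}

The proof of Theorem~\ref{thm:annealed} uses little about percolation. It applies without change to any stationary, reversible, $\Aut(G)$-invariant Markov environment with spectral gap at least $\mu$, in which the edges carry equivariant conductances in $[0,1]$ of mean $p$. Independence between edges is not needed.

We leave two questions open. First, we do not know whether the almost sure version of \eqref{eq:HS} holds on every transitive graph when $\varphi$ fails the growth condition above. In that case \eqref{eq:as} is the weaker statement. Second, our arguments do not cover environments without a spectral gap, such as the exclusion process.

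\subsection{Comparison with earlier work}

The closest work is that of Hermon and Sousi \cite{HS}. On finite graphs they compared the hitting times, spectral gap, and spectral profile of the model with those of simple random walk, through a chain observed at regeneration times. A spectral profile yields heat kernel upper bounds, but these need not be sharp up to a linear change of time; see \cite{Kozma} for the corresponding loss in mixing times. We compare the spectral measures themselves.

Trace arguments for static walks go back to Pittet and Saloff-Coste \cite{PSC}, and the dimension count for spectral projections is as in Gromov and Shubin \cite{GS}. Fontes and Mathieu \cite{FM} and Aldous and Lyons \cite{AL} compared averaged return probabilities among static random conductances. Our lower bound in \eqref{eq:unimodular} is an instance of the Peierls--Bogoliubov trace inequality. The additional ingredient needed for the upper bound is the reduction from the joint process to $\ell^2(V)$.

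For degenerate time-dependent conductances on $\Z^D$, Biskup and Rodriguez \cite{BR} proved a quenched invariance principle. Heat kernel upper bounds in this setting were obtained by Mourrat and Otto \cite{MO} and by Giunti, Gu, and Mourrat \cite{GGM}. As in \cite{MO}, our quenched upper bound recovers the Dirichlet form by averaging over time. Testing the logarithm of a heat kernel against a weight is an idea of Nash \cite{Nash}, developed by Fabes and Stroock \cite{FS}. In its classical form it relies on volume doubling and a Poincar\'e inequality, which is also the setting of the two-sided estimates for time-dependent conductances in \cite{DHZ}. With a weight that follows a bridge we need neither. We are not aware of earlier quenched lower bounds of the correct order for this model on amenable graphs of superpolynomial growth.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} collects facts on heat kernels, the environment, and the trace. Theorem~\ref{thm:annealed} is proved in Section~\ref{sec:annealed}. The other three sections concern the quenched kernel. Section~\ref{sec:upper} gives the upper bound, Section~\ref{sec:curve} constructs the curve of measures, and Section~\ref{sec:lower} proves the lower bound and completes the proof of Theorem~\ref{thm:quenched}.

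\paragraph{Notations}
The letters $C,c$ denote positive constants that depend only on $d,p,\mu$ and may change between occurrences. Sums over $e$ run over unoriented edges. For $e=\{x,y\}$ we write $\nabla_ef:=f(x)-f(y)$, with an arbitrary fixed orientation. Thus $\ip{f}{\Delta f}=d^{-1}\sum_e(\nabla_ef)^2$. All function spaces are real.

\section{Preliminaries on heat kernels and the environment}\label{sec:prelim}

In this section we fix the setup and record two simple lemmas.

We have $P_t=e^{-t\Delta}$, and the spectrum of $\Delta$ lies in $[0,2]$. Let $F_\lambda$ be the spectral projection of $\Delta$ onto $[0,\lambda]$, and let $N(\lambda):=\ip{\delta_o}{F_\lambda\delta_o}$. Then $P_t(o,o)=\int e^{-\lambda t}\,\dd N(\lambda)$. We use the following standard facts.
\begin{itemize}
\item The function $\varphi$ is increasing and concave, and
\begin{equation}\label{eq:phi-linear}
 \lambda_0t\le\varphi(t)\le t.
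\end{equation}
\item Since $G$ is infinite and has degree $d$, we have $P_t(o,o)\le Ct^{-1/2}$; see \cite[Section~14]{Woess}. That is,
\begin{equation}\label{eq:phi-log}
 \varphi(t)\ge\tfrac12\log t-C.
\end{equation}
\item If $G$ is not unimodular, then $\lambda_0>0$ \cite{SW}. If $G$ is unimodular, the mass transport principle holds \cite[Chapter~8]{LP}: for every $f:V\times V\to[0,\infty)$ invariant under the diagonal action of $\Aut(G)$,
\begin{equation}\label{eq:mtp}
 \sum_xf(o,x)=\sum_xf(x,o).
\end{equation}
\end{itemize}

We realize the environment by independent Poisson processes on the edges. Refreshes to the open state occur at rate $\mu p$, and refreshes to the closed state at rate $\mu(1-p)$. Let $(\cF_s)$ be the filtration they generate. The function $u_s=q_s(o,\cdot)$ is adapted, and for almost every $s$ it solves
\begin{equation}\label{eq:heat}
 \partial_su_s(x)=\frac1d\sum_{y\sim x}\eta_s(xy)\big(u_s(y)-u_s(x)\big).
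\end{equation}

\begin{definition}
An edge is \emph{good in $[s,s+1]$} if it is refreshed during $(s,s+\frac12]$, the last such refresh opens it, and it is not refreshed during $(s+\frac12,s+1]$.
\end{definition}

A good edge is open throughout $[s+\frac12,s+1]$. Being good is independent of $\cF_s$, and has probability
\[
 p_0:=p\,(1-e^{-\mu/2})\,e^{-\mu/2}.
\]

\begin{lemma}\label{lem:path}
Let $x_1,\dots,x_L$ be a self-avoiding path, let $n:=\lceil8L/p_0\rceil$, and let $s\ge0$. Each of the events
\[
 \Big\{\min_iq_{s,s+n}(x_1,x_i)\ge(2ed)^{-n}\Big\},\qquad
 \Big\{\min_iq_{s,s+n}(x_i,x_1)\ge(2ed)^{-n}\Big\}
\]
has probability at least $1-e^{-L}$.
\end{lemma}

\begin{proof}
Place a token at $x_1$. In each of the $n$ unit intervals, advance it by one step if the next edge of the path is good in that interval. It fails to reach $x_L$ with probability at most $\P[\mathrm{Bin}(n,p_0)<L]\le e^{-np_0/8}\le e^{-L}$.

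Given the environment, the walker stays put during a unit interval with probability at least $e^{-1}$. It crosses a prescribed incident good edge, and does nothing else, with probability at least $e^{-1}/(2d)$. For the first event, let it follow the token up to $x_i$ and then stay. For the second, run the token from $x_L$ to $x_1$, and let the walker wait at $x_i$ until the token passes.
\end{proof}

A bounded operator on $\ell^2(V)$ is \emph{invariant} if it commutes with $\Aut(G)$. For such an operator we write $\tau(Y):=\ip{\delta_o}{Y\delta_o}$. The next lemma is standard, and we include the proof for completeness.

\begin{lemma}\label{lem:trace}
Suppose that $G$ is unimodular. Then $\tau(YZ)=\tau(ZY)$ for all invariant $Y,Z$. If $F,F'$ are invariant orthogonal projections and $F$ is injective on the range of $F'$, then $\tau(F')\le\tau(F)$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:mtp} to the squared entries of $Y$ gives $\tau(Y^*Y)=\tau(YY^*)$. The first claim follows by polarization. For the second, take the polar decomposition $FF'=U|FF'|$. The partial isometry $U$ is invariant, by uniqueness. By injectivity, $FF'$ and $F'$ have the same kernel, so $U^*U=F'$. Also $UU^*\le F$. Hence $\tau(F')=\tau(UU^*)\le\tau(F)$.
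\end{proof}

\section{Spectral comparison and the annealed bounds}\label{sec:annealed}

In this section we prove Theorem~\ref{thm:annealed}. The main step is a stochastic domination between spectral measures, Proposition~\ref{prop:spectral} below.

Let $\cH:=\ell^2(V)\otimes L^2(\pi_p)$. We identify $\ell^2(V)$ with the functions in $\cH$ that do not depend on $\eta$. Let $\Pi$ be the orthogonal projection onto this subspace, which is the average over $\eta$. The generator of $(X_t,\eta_t)$ is the sum of the self-adjoint generator of the environment and a bounded symmetric jump operator. We call it $-A$. Then $A\ge0$ is self-adjoint on $\cH$ and commutes with the action of $\Aut(G)$. Its quadratic form is
\begin{equation}\label{eq:form}
 \cE(f)=\mu\sum_{x}\sum_e\pi_p\big[\Var_e f(x,\cdot)\big]
 +\frac1d\sum_e\pi_p\big[\eta(e)(\nabla_ef)^2\big],
\end{equation}
where $\Var_e$ is the variance with respect to the coordinate $\eta(e)$. By the Efron--Stein inequality, the first term is at least $\mu\norm{f-\Pi f}^2$. Writing $\nu$ for the spectral measure of $A$ at the vector $\delta_o$, we have
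\[
 Q_t(o,o)=\ip{\delta_o}{e^{-tA}\delta_o}=\int e^{-\lambda t}\,\nu(\dd\lambda).
\]

\begin{lemma}\label{lem:form}
For $f$ in the domain of $\cE$, put $g:=\Pi f$ and $h:=f-g$. Then
\[
 \cE(f)\ge\kappa\ip{g}{\Delta g}+2\kappa\norm{h}^2.
\]
\end{lemma}

\begin{proof}
For $0<\vartheta<1$ and real $a,b$ we have $(a+b)^2\ge\vartheta a^2-\frac{\vartheta}{1-\vartheta}b^2$. Take $\vartheta=\mu/(\mu+4)$, so that $\vartheta/(1-\vartheta)=\mu/4$ and $\vartheta p=\kappa$. Since $g$ does not depend on $\eta$,
\[
 \pi_p\big[\eta(e)(\nabla_ef)^2\big]\ge\kappa(\nabla_eg)^2-\frac\mu4\,\pi_p\big[(\nabla_eh)^2\big].
\]
Sum over $e$ and use $\Delta\le2I$. The second term of \eqref{eq:form} is then at least $\kappa\ip{g}{\Delta g}-\frac\mu2\norm h^2$. The first term is at least $\mu\norm h^2$, and $\mu/2\ge2\kappa$.
\end{proof}

\begin{prop}\label{prop:spectral}
If $G$ is unimodular, then $\nu([0,\lambda])\le N(\lambda/\kappa)$ for every $\lambda\ge0$.
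\end{prop}

\begin{proof}
For $\lambda\ge2\kappa$ the right-hand side equals $1$. So assume that $\lambda<2\kappa$. Let $E_\lambda$ be the spectral projection of $A$ onto $[0,\lambda]$. Let $W\subset\ell^2(V)$ be the closure of $\Pi E_\lambda\cH$, and let $F_W$ be the orthogonal projection onto $W$, which is invariant.

Take $f\in E_\lambda\cH$, and write $f=g+h$ as in Lemma~\ref{lem:form}. Then
\[
 \kappa\ip g{\Delta g}+2\kappa\norm h^2\le\cE(f)\le\lambda\norm g^2+\lambda\norm h^2.
\]
As $\lambda<2\kappa$, this gives $\ip g{\Delta g}\le(\lambda/\kappa)\norm g^2$. By continuity, the same holds for all $g\in W$. A nonzero $g$ with $F_{\lambda/\kappa}g=0$ satisfies the opposite strict inequality. Thus $F_{\lambda/\kappa}$ is injective on $W$, and Lemma~\ref{lem:trace} gives $\tau(F_W)\le N(\lambda/\kappa)$.

Finally, $\Pi E_\lambda\Pi$ is a positive contraction of $\ell^2(V)$ with range in $W$, so it is at most $F_W$. Hence $\nu([0,\lambda])=\tau(\Pi E_\lambda\Pi)\le\tau(F_W)$.
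\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annealed}]
For $g\in\ell^2(V)$ we have $\cE(g)=p\ip g{\Delta g}$. Jensen's inequality for the spectral measure of $A$ at $g$ therefore gives
\begin{equation}\label{eq:jensen}
 \ip g{e^{-tA}g}\ge\norm g^2\exp\big(-pt\ip g{\Delta g}/\norm g^2\big),\qquad g\ne0.
\end{equation}

\smallskip
\noindent\textbf{Unimodular graphs: upper bound.}
For $t>0$, Proposition~\ref{prop:spectral} yields
\[
 Q_t(o,o)=\int_0^\infty te^{-\lambda t}\nu([0,\lambda])\,\dd\lambda
 \le\int_0^\infty te^{-\lambda t}N(\lambda/\kappa)\,\dd\lambda=P_{\kappa t}(o,o).
\]

\smallskip
\noindent\textbf{Unimodular graphs: lower bound.}
Fix $\epsilon>0$. Let $F^{(i)}$ be the spectral projection of $\Delta$ onto $[i\epsilon,(i+1)\epsilon)$, and let $g_i:=F^{(i)}\delta_o$. The operator $Y:=\Pi e^{-tA}\Pi$ on $\ell^2(V)$ is invariant. By Lemma~\ref{lem:trace} and \eqref{eq:jensen},
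\[
 Q_t(o,o)=\tau(Y)=\sum_i\tau\big(F^{(i)}YF^{(i)}\big)=\sum_i\ip{g_i}{e^{-tA}g_i}
 \ge\sum_i\norm{g_i}^2e^{-pt(i+1)\epsilon}\ge e^{-pt\epsilon}P_{pt}(o,o).
\]
Letting $\epsilon\to0$ proves \eqref{eq:unimodular}.

\smallskip
\noindent\textbf{Non-unimodular graphs.}
Here $\lambda_0>0$. Lemma~\ref{lem:form} gives $A\ge\kappa\lambda_0I$, and we apply \eqref{eq:jensen} with $g=\delta_o$. Together these show that $e^{-pt}\le Q_t(o,o)\le e^{-\kappa\lambda_0t}$. Now \eqref{eq:nonunimodular} follows from \eqref{eq:phi-linear}.

In both cases \eqref{eq:HS} follows, because $P_t(o,o)$ is decreasing in $t$.
\end{proof}

\section{$L^2$ contraction and the quenched upper bound}\label{sec:upper}

From now on $\eta_0$ is arbitrary and $G$ need not be unimodular. In this section we bound the probability that two walkers in the same environment are at the same vertex at time $t$.

\begin{prop}\label{prop:L2}
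For every integer $k\ge1$, we have $\E\norm{q_k(o,\cdot)}_2^2\le2e^{-p_0\varphi(k)/12}$.
\end{prop}

\begin{proof}
Write $u_s=q_s(o,\cdot)$.

\smallskip
\noindent\textbf{Step 1: dissipation in one unit of time.}
Fix an integer $i\ge0$, and set $D_e:=\int_i^{i+1}\eta_s(e)(\nabla_eu_s)^2\,\dd s$. By \eqref{eq:heat},
\[
 \norm{u_i}_2^2-\norm{u_{i+1}}_2^2=\frac2d\sum_eD_e.
\]
By \eqref{eq:heat} and Cauchy--Schwarz, $(u_s(x)-u_i(x))^2\le d^{-1}\sum_{e'\ni x}D_{e'}$ for all $s\in[i,i+1]$. Suppose that $e$ is good in $[i,i+1]$. Comparing $\nabla_eu_i$ with $\nabla_eu_s$, and averaging over $s\in[i+\frac12,i+1]$, we get
\[
 (\nabla_eu_i)^2\le3\Big(2D_e+\frac1d\sum_{x\in e}\sum_{e'\ni x}D_{e'}\Big).
\]
The sum of the right-hand side over all edges is $12\sum_eD_e$. Each edge is good with probability $p_0$, independently of $\cF_i$. Therefore
\begin{equation}\label{eq:contraction}
 \E\big[\norm{u_{i+1}}_2^2\,\big|\,\cF_i\big]\le\norm{u_i}_2^2-\frac{p_0}6\ip{u_i}{\Delta u_i}.
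\end{equation}

\smallskip
\noindent\textbf{Step 2: iteration.}
Let $\lambda\in[0,1]$. By transitivity, $\norm{F_\lambda\delta_x}_2^2=N(\lambda)$ for every $x$. Since $u_i$ is a probability vector, it follows that $\norm{F_\lambda u_i}_2^2\le N(\lambda)$. Hence
\[
 \ip{u_i}{\Delta u_i}\ge\lambda\big(\norm{u_i}_2^2-N(\lambda)\big).
\]
Inserting this in \eqref{eq:contraction} and iterating gives $\E\norm{u_k}_2^2\le N(\lambda)+e^{-p_0\lambda k/6}$. Choose $\lambda=\varphi(k)/(2k)\le1/2$. Then $N(\lambda)\le e^{\lambda k}P_k(o,o)=e^{-\varphi(k)/2}$, and the claim follows.
\end{proof}

\section{A closed curve of measures from random walk bridges}\label{sec:curve}

In this section we build the weight described in Section~\ref{ssec:ideas}. The construction involves only simple random walk. Throughout, $K:=16d$. A \emph{flux} is a function $j(x,y)$ of ordered pairs of neighbors with $j(x,y)=-j(y,x)$.

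\begin{prop}\label{prop:curve}
Let $T>0$, and let $x_1,\dots,x_L$ be distinct vertices. There are positive probability vectors $\hat\rho_r$ and fluxes $\hat\jmath_r$, smooth in $r\in[0,T]$, such that
\[
 \partial_r\hat\rho_r(x)=-\sum_{y\sim x}\hat\jmath_r(x,y),
\]
and the following hold.
\begin{enumerate}
\item[(i)] We have $\hat\rho_r(x)\le1/L$ for all $r$ and $x$. Both $\hat\rho_0$ and $\hat\rho_T$ give mass at least $15/16$ to $\{x_1,\dots,x_L\}$.
\item[(ii)] For $y\sim x$, we have $\hat\rho_r(y)\le K^2\hat\rho_r(x)$ and $|\hat\jmath_r(x,y)|\le K\hat\rho_r(x)/d$.
\item[(iii)] We have
\[
 \int_0^T\sum_x\sum_{y\sim x}\frac{(\hat\rho_r(x)-\hat\rho_r(y))^2+\hat\jmath_r(x,y)^2}{\hat\rho_r(x)}\,\dd r\le C(\varphi(T)+1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We first construct a curve based at one vertex, and then average.

\smallskip
\noindent\textbf{Step 1: a smoothed bridge.}
Let $\zeta:=1/16$, and define
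\[
 R:=(1-\zeta)\sum_{m\ge0}\zeta^mS^m,\qquad G_r:=P_rR.
\]
These kernels are symmetric, stochastic, invariant, and positive semidefinite, and all their entries are positive. We have $\zeta SR\le R$ entrywise, and hence $\zeta SG_r\le G_r$. Therefore
\begin{equation}\label{eq:harnack}
 G_r(y,w)\le d\,(SG_r)(x,w)\le KG_r(x,w)\qquad\text{for all }y\sim x\text{ and }w\in V.
\end{equation}

Fix a base vertex $w$. Put $g_r:=G_r(\cdot,w)$ and $h_r:=G_{T-r}(\cdot,w)$. The number $Z:=\sum_xg_r(x)h_r(x)=(P_TR^2)(o,o)$ depends on neither $r$ nor $w$. Define
\[
 k^w_r(x):=\frac{g_r(x)h_r(x)}Z,\qquad
 j^w_r(x,y):=\frac{g_r(x)h_r(y)-g_r(y)h_r(x)}{dZ}.
\]
Since $\partial_rg_r=-\Delta g_r$ and $\partial_rh_r=\Delta h_r$, we have $\partial_rk_r^w(x)=-\sum_{y\sim x}j^w_r(x,y)$. For $y\sim x$, let $\alpha:=g_r(y)/g_r(x)$ and $\beta:=h_r(y)/h_r(x)$. Both lie in $[1/K,K]$ by \eqref{eq:harnack}, and
\begin{equation}\label{eq:ratios}
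 k^w_r(y)=\alpha\beta\,k^w_r(x),\qquad j^w_r(x,y)=\frac{\beta-\alpha}d\,k_r^w(x).
\end{equation}
This gives (ii) for the pair $(k^w,j^w)$.

At the endpoints, $k_0^w(x)=k_T^w(x)=R(x,w)G_T(x,w)/Z$. A positive semidefinite kernel with constant diagonal is largest on the diagonal. So $Z=\sum_xR(x,w)G_T(x,w)$ lies between $(1-\zeta)G_T(o,o)$ and $G_T(o,o)$. Consequently,
\begin{equation}\label{eq:endpoints}
 k_0^w(w)\ge1-\zeta,\qquad k_0^w(x)\le2R(x,w).
\end{equation}

\smallskip
\noindent\textbf{Step 2: the cost of the bridge.}
Let $H(r):=\sum_xk_r^w(x)\log h_r(x)$. By \eqref{eq:harnack}, $|\log h_r|$ grows at most linearly in the distance from $w$. The measure $k_r^w\le g_r/Z$ has a first moment that is bounded in $r$. We may therefore sum the derivatives term by term, which gives
\[
 H(T)-H(0)=\int_0^T\frac1d\sum_xk_r^w(x)\sum_{y\sim x}(\beta\log\beta-\beta+1)\,\dd r.
\]
Since $h_T\le1$, we have $H(T)\le0$. Next, $G_T(o,o)\ge(1-\zeta)P_T(o,o)$, so \eqref{eq:harnack} and \eqref{eq:endpoints} give
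\[
 -H(0)\le-\log G_T(o,o)+2\log K\sum_xR(x,w)\dist(x,w)\le\varphi(T)+C.
\]
For $0<\beta\le K$ we have $\beta\log\beta-\beta+1\ge(\beta-1)^2/(2K)$. The reversal $r\mapsto T-r$ preserves $k^w$ and exchanges $\alpha$ with $\beta$. We conclude that
\[
 \int_0^T\sum_xk^w_r(x)\sum_{y\sim x}\big((\alpha-1)^2+(\beta-1)^2\big)\,\dd r\le C(\varphi(T)+1).
\]
Both $|\alpha\beta-1|$ and $|\beta-\alpha|$ are at most $K(|\alpha-1|+|\beta-1|)$. By \eqref{eq:ratios}, this proves (iii) for $(k^w,j^w)$.

\smallskip
\noindent\textbf{Step 3: averaging over the base vertex.}
Set $\hat\rho_r:=L^{-1}\sum_ik_r^{x_i}$ and $\hat\jmath_r:=L^{-1}\sum_ij_r^{x_i}$. The continuity equation and (ii) are preserved by averaging. So is (iii), because $(a,b)\mapsto a^2/b$ is convex on $\{b>0\}$. The endpoint bound in (i) follows from \eqref{eq:endpoints}. Finally, $k_r^w(x)$ is symmetric in $w$ and $x$, so $L\hat\rho_r(x)\le\sum_wk_r^x(w)=1$.
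\end{proof}

\section{The quenched lower bound}\label{sec:lower}

In this section we prove \eqref{eq:tail} and deduce Theorem~\ref{thm:quenched}.

The penalty for closed edges is built from the even function $\psi(z):=\sqrt{1+z^2}-1$. It satisfies
\begin{equation}\label{eq:psi}
 \psi(z)\le|z|\wedge(\cosh z-1),\qquad \psi'(z)^2\le1\wedge2\psi(z),\qquad
 az\le\psi(z)+a^2\quad\text{for }|a|\le1.
\end{equation}
The last bound follows from $az+\sqrt{1-a^2}\le\sqrt{1+z^2}$. We also need that, for $a\in[0,1]$ and $0<\gamma\le1/2$,
\begin{equation}\label{eq:young}
 a\,(e^{|z|}-1)\le\gamma a^2+\frac2\gamma(\cosh z-1).
\end{equation}
For $|z|\le1$, this follows from $e^{|z|}-1\le2|z|$ and $z^2\le2(\cosh z-1)$. For $|z|>1$, it follows from $e^{|z|}-1\le4(\cosh z-1)$.

We fix the following constants, which depend only on $d,p,\mu$:
\begin{equation}\label{eq:constants}
\begin{gathered}
 c_1:=\frac1{2dK^2},\qquad \gamma:=\frac12\wedge\frac{\mu p}{32},\qquad
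 \theta:=\frac1{16d}\wedge\frac{c_1}{8K^2/\gamma+2\mu},\\
 b:=\frac{\theta\mu p}8,\qquad \epsilon:=1\wedge\frac bK.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:lower}
For every $t\ge0$ and every integer $L\ge\varphi(t)\vee1$,
\[
 \P\big[q_t(o,o)<e^{-CL}\big]\le3e^{-L/16}.
\]
\end{prop}

\begin{proof}
Let $n:=\lceil8L/p_0\rceil$. If $t\le2n$, then $q_t(o,o)\ge e^{-t}\ge e^{-CL}$, since the walker's clock may not ring at all. So assume that $t>2n$. Choose a self-avoiding path $o=x_1,\dots,x_L$. We use Lemma~\ref{lem:path} during the first and last $n$ units of time, and Proposition~\ref{prop:curve} in between.

\smallskip
\noindent\textbf{Step 1: the functional.}
Apply Proposition~\ref{prop:curve} with $T=\epsilon(t-2n)$. For $s\in[n,t-n]$, put
\[
 \rho_s:=\hat\rho_{\epsilon(s-n)},\qquad j_s:=\epsilon\,\hat\jmath_{\epsilon(s-n)}.
\]
Then $\partial_s\rho_s(x)=-\sum_{y\sim x}j_s(x,y)$. For an oriented edge $e=\{x,y\}$, write
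\[
 j_e:=j_s(x,y),\qquad w_e:=\rho_s(x)+\rho_s(y),\qquad
 a_e:=\frac{(\nabla_e\rho_s)^2+j_e^2}{w_e},\qquad \cA_s:=\sum_ea_e.
\]
We suppress the time index on edge quantities. Proposition~\ref{prop:curve} and \eqref{eq:constants} give
\begin{equation}\label{eq:weights}
 w_e\le\frac2L,\qquad w_e\le2K^2\rho_s(x)\ \text{ for }x\in e,\qquad |j_e|\le bw_e,\qquad|\partial_s\log\rho_s|\le b,\qquad\sum_ew_e=d.
\end{equation}
Since $T\le t$ and $\varphi(t)\vee1\le L$, they also give
\begin{equation}\label{eq:action}
 \int_n^{t-n}\cA_s\,\dd s\le C\epsilon^{-1}(\varphi(T)+1)\le CL.
\end{equation}

Let $\Lambda:=C_*L$, where $C_*\ge2$ will be chosen in Step~4. Define
\[
 v_s(x):=-\log\big(e^{-\Lambda}+(1-e^{-\Lambda})q_s(o,x)\big)\in[0,\Lambda],\qquad z_e:=\nabla_ev_s.
\]
Constants solve \eqref{eq:heat}, so $e^{-v_s}$ solves it too. Thus
\begin{equation}\label{eq:HJ}
 \partial_sv_s(x)=-\frac1d\sum_{y\sim x}\eta_s(xy)\big(e^{v_s(x)-v_s(y)}-1\big).
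\end{equation}
Our functional is $Y_s:=U_s+\theta B_s$, and we will control it by the dissipation $D_s$, where
\[
 U_s:=\sum_x\rho_s(x)v_s(x),\qquad
 B_s:=\sum_{e\text{ closed}}w_e\psi(z_e),\qquad
 D_s:=\sum_{e\text{ open}}w_e(\cosh z_e-1).
\]
The functions $v_s$ and $\partial_sv_s$ are bounded. By \eqref{eq:weights}, the weights are dominated by one summable family over the whole time interval. Hence all sums below converge absolutely and uniformly in $s$.

\smallskip
\noindent\textbf{Step 2: the continuous drift.}
By \eqref{eq:HJ} and the continuity equation,
\[
 \partial_sU_s=-\sum_ej_ez_e-\frac1d\sum_{e=\{x,y\}\text{ open}}
 \big[\rho_s(x)(e^{z_e}-1)+\rho_s(y)(e^{-z_e}-1)\big].
\]
Since $e^{\pm z}-1\mp z\ge0$, the bracket is at least
\[
 z_e\nabla_e\rho_s+2\big(\rho_s(x)\wedge\rho_s(y)\big)(\cosh z_e-1)
 \ge z_e\nabla_e\rho_s+K^{-2}w_e(\cosh z_e-1).
\]
So the total contribution of an open edge to $\partial_sU_s$ is at most
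\[
 \big(|j_e|+|\nabla_e\rho_s|\big)|z_e|-2c_1w_e(\cosh z_e-1)\le\frac{a_e}{c_1}-c_1w_e(\cosh z_e-1).
\]
For a closed edge we apply \eqref{eq:psi} with $a=|j_e|/(bw_e)\le1$. Its contribution is at most $|j_ez_e|\le bw_e\psi(z_e)+a_e/b$. Therefore
\begin{equation}\label{eq:U}
 \partial_sU_s\le-c_1D_s+bB_s+C\cA_s.
\end{equation}

Let $\dot B_s$ denote the derivative of $B_s$ with the states of the edges held fixed. By \eqref{eq:weights},
\[
 \dot B_s\le bB_s+\sum_{e\text{ closed}}w_e\sum_{x\in e}|\psi'(z_e)|\,|\partial_sv_s(x)|.
\]
By \eqref{eq:HJ}, \eqref{eq:young}, and \eqref{eq:psi},
\[
 |\psi'(z_e)|\,|\partial_sv_s(x)|\le2\gamma\psi(z_e)+\frac2{\gamma d}\sum_{e'\ni x,\ e'\text{ open}}(\cosh z_{e'}-1).
\]
Each edge $e'$ is adjacent to fewer than $2d$ edges $e$, and these satisfy $w_e\le2K^2w_{e'}$. Hence
\begin{equation}\label{eq:B}
 \dot B_s\le(b+4\gamma)B_s+\frac{8K^2}\gamma D_s\le\frac{\mu p}4B_s+\frac{8K^2}\gamma D_s.
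\end{equation}

\smallskip
\noindent\textbf{Step 3: the jumps.}
The function $v_s$ is continuous in time, so $Y_s$ jumps only when an edge changes state. A closed edge opens at rate $\mu p$, and then $Y_s$ decreases by $\theta w_e\psi(z_e)$. An open edge closes at rate $\mu(1-p)$, and then $Y_s$ increases by the same expression. Put $\lambda:=L/\Lambda$ and $\xi_e:=\lambda\theta w_e\psi(z_e)$, and define
\[
 J_s:=\mu p\sum_{e\text{ closed}}(e^{-\xi_e}-1)+\mu(1-p)\sum_{e\text{ open}}(e^{\xi_e}-1).
\]
By the exponential formula for Poisson integrals, the process
\[
 \exp\Big(\lambda(Y_s-Y_n)-\int_n^s\big(\lambda\,\partial_rU_r+\lambda\theta\dot B_r+J_r\big)\,\dd r\Big),\qquad s\in[n,t-n],
\]
is a nonnegative local martingale. It starts from $1$, so its mean is at most $1$.

Since $w_e\le2/L$ and $\psi(z_e)\le\Lambda$, we have $0\le\xi_e\le2\theta\le1$. Thus $e^{-\xi_e}-1\le-\xi_e/2$ and $e^{\xi_e}-1\le2\xi_e$. With \eqref{eq:psi}, this gives
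\[
 \lambda^{-1}J_s\le-\frac{\theta\mu p}2B_s+2\theta\mu D_s.
\]
Adding \eqref{eq:U} and $\theta$ times \eqref{eq:B}, we obtain
\begin{align*}
 \partial_sU_s+\theta\dot B_s+\lambda^{-1}J_s
 &\le\Big(-c_1+\frac{8K^2\theta}\gamma+2\theta\mu\Big)D_s+\Big(b-\frac{\theta\mu p}4\Big)B_s+C\cA_s\\
 &\le C\cA_s,
\end{align*}
where the last step uses \eqref{eq:constants}. By \eqref{eq:action} and Markov's inequality,
\begin{equation}\label{eq:Ytail}
 \P\big[Y_{t-n}>Y_n+C_1L+\Lambda/16\big]\le e^{-\lambda\Lambda/16}=e^{-L/16}.
\end{equation}
Here $C_1$ depends only on $d,p,\mu$, and in particular not on $C_*$.

\smallskip
\noindent\textbf{Step 4: closing the loop.}
Choose $C_*\ge2$, depending only on $d,p,\mu$, so large that
\[
 n\log(2ed)+C_1L\le\Lambda/16.
\]
By Lemma~\ref{lem:path} and \eqref{eq:Ytail}, outside an event of probability $2e^{-L}+e^{-L/16}$ we have
\[
 \min_iq_n(o,x_i)\ge(2ed)^{-n},\qquad
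 \min_iq_{t-n,t}(x_i,o)\ge(2ed)^{-n},\qquad
 Y_{t-n}\le Y_n+C_1L+\frac\Lambda{16}.
\]
The first bound gives $v_n(x_i)\le n\log(2ed)$ for every $i$. Proposition~\ref{prop:curve}(i) then shows that $U_n\le n\log(2ed)+\Lambda/16$. Also $\theta B_n\le\theta d\Lambda\le\Lambda/16$. Therefore $U_{t-n}\le Y_{t-n}\le\Lambda/4$.

Since $\rho_{t-n}$ gives mass at least $15/16$ to the path and $v\ge0$, some $i$ satisfies $v_{t-n}(x_i)\le\Lambda/2$. For this $i$, using $\Lambda\ge2$, we have
\[
 q_{t-n}(o,x_i)\ge e^{-\Lambda/2}-e^{-\Lambda}\ge e^{-\Lambda}.
\]
We conclude that
\[
 q_t(o,o)\ge q_{t-n}(o,x_i)\,q_{t-n,t}(x_i,o)\ge e^{-\Lambda}(2ed)^{-n}\ge e^{-CL}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
The tail bound \eqref{eq:tail} is Proposition~\ref{prop:lower}, applied with $\lceil16L\rceil$ in place of $L$.

For the lower bound in \eqref{eq:as}, apply \eqref{eq:tail} at large integer times $m$, with $L=5\varphi(m)$. The error probabilities are summable by \eqref{eq:phi-log}. So almost surely $q_m(o,o)\ge e^{-C\varphi(m)}$ for all large $m$. For $t\in[m,m+1]$ we have $q_t(o,o)\ge e^{-1}q_m(o,o)$ and $\varphi(t)\ge\varphi(m)$. Since $\varphi(t)\to\infty$, the bound extends to all large $t$ after increasing $C$.

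For the upper bound, Proposition~\ref{prop:L2} and Markov's inequality give
\[
 \P\big[\norm{q_{2^k}(o,\cdot)}_2^2>e^{-p_0\varphi(2^k)/24}\big]\le2e^{-p_0\varphi(2^k)/24}.
\]
This is summable in $k$, again by \eqref{eq:phi-log}. By \eqref{eq:heat}, the norm $\norm{q_t(o,\cdot)}_2$ is non-increasing in $t$. By concavity, $\varphi(t)\le2\varphi(2^k)$ for $t\in[2^k,2^{k+1}]$. Hence, almost surely,
\[
 \sup_xq_t(o,x)\le\norm{q_t(o,\cdot)}_2\le e^{-p_0\varphi(t)/96}
\]
for all large $t$. This completes the proof.
\end{proof}

\end{document}
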